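# Quantitative stochastic homogenization of convex functionals by a one-step contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Armstrong–Smart theorem: for uniformly convex integral functionals with a finite range of dependence, the Dirichlet problem homogenizes at an algebraic rate, with optimal stochastic integrability. We construct approximate correctors directly. Tiling a larger cube with an approximate corrector and performing one fixed-point step reduces the residual by the factor $\Lambda/(\Lambda+1)$. This replaces the analysis of dual subadditive energies used in earlier proofs.

## 1. Introduction

### 1.1 The theorem

The setting is that of Armstrong and Smart [AS]. Fix $d\ge2$ and $\Lambda\ge1$, and write $\langle f\rangle_V=|V|^{-1}\int_V f$. Let $\Omega$ be the set of functions $L:\mathbb R^d\times\mathbb R^d\to\mathbb R$, continuous in $p$ and measurable in $x$, such that

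$$\tfrac14|p-p'|^2\le \tfrac12L(p,x)+\tfrac12L(p',x)-L\big(\tfrac{p+p'}2,x\big)\le\tfrac\Lambda4|p-p'|^2. \tag{L}$$

For a Borel set $V$, let $\mathcal F(V)$ be the $\sigma$-algebra generated by the maps $L\mapsto\int_VL(p,x)\varphi(x)\,dx$, with $p\in\mathbb R^d$ and $\varphi\in C_c^\infty(\mathbb R^d)$. Put $(T_zL)(p,x)=L(p,x+z)$. Let $\mathbb P$ be a probability measure on $(\Omega,\mathcal F(\mathbb R^d))$ satisfying:

- **(P1)** $\mathcal F(V)$ and $\mathcal F(V')$ are independent if $\operatorname{dist}(V,V')\ge1$.
- **(P2)** $\mathbb P$ is invariant under $T_z$ for $z\in\mathbb Z^d$.
- **(P3)** For some $K_0\ge1$, almost surely $|p|^2-K_0(1+|p|)\le L(p,x)\le\Lambda|p|^2+K_0(1+|p|)$ for all $p,x$.

Let $Q_0=(-\frac12,\frac12)^d$. The effective Lagrangian of Dal Maso and Modica [DM] is

$$\bar L(p)=\lim_{j\to\infty}\mathbb E\,\nu(3^jQ_0,p),\qquad \nu(V,p)=\inf_{\phi\in H^1_0(V)}\big\langle L(p+D\phi,\cdot)\big\rangle_V .$$

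The limit exists because the sequence is bounded below and, by gluing competitors, nonincreasing.

Given a domain $U$ and boundary data $g$, let $u^\varepsilon$ and $\bar u$ be the minimizers in $g+H^1_0(U)$ of $\int_UL(Du,x/\varepsilon)\,dx$ and $\int_U\bar L(Du)\,dx$, respectively.

**Theorem.** *Let $M\ge1$. There is a random variable $\mathcal X$ with values in $[0,\infty]$, depending only on $d,\Lambda,M$ and $\mathbb P$, such that*

$$\mathbb E\exp(\mathcal X)\le2$$

*and the following holds for every $L\in\Omega$. Let $U$ be a bounded Lipschitz domain, $t>2$, $s\in(0,d)$ and $\varepsilon\in(0,1]$. If $g\in W^{1,t}(U)$ and $K_0+\langle|Dg|^t\rangle_U^{1/t}\le M$, then*

$$\big\langle|u^\varepsilon-\bar u|^2\big\rangle_U\le CM^2\,(1+\mathcal X\varepsilon^s)\,\varepsilon^{\alpha(d-s)}. \tag{1}$$

*Here $C=C(d,\Lambda,t,U)$, and $\alpha=c(d)\,\dfrac{1-2/t}{\Lambda\log(2\Lambda)}$ with $c(d)>0$.*

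This contains the main theorem of [AS] (Theorem 1.1 there) and is slightly stronger. In [AS], $\mathcal X$ also depends on $s$ and $t$, the moment bound is $CM^d$, the constant depends on $s$, and $\alpha(d,\Lambda,t)$ is not explicit. The large-scale Lipschitz estimate of [AS] is a deterministic application of that theorem, and we do not revisit it.

### 1.2 Earlier proofs

The proof in [AS] pairs $\nu$ with a dual superadditive energy. It bounds the duality gap by the change of energy between scales, using a variance estimate and a long patching construction. It then treats the Dirichlet problem by energy comparisons based on the global Meyers estimate and interior $H^2$ regularity. Armstrong and Mourrat [AM] extended this approach to monotone operators and weaker mixing conditions.

The simplest proof I know of in the nonlinear setting is that of Armstrong, Kuusi and Mourrat [AKM, Chapter 11, following Chapter 2]. It keeps the two dual energies and the variance estimate. It closes the gap with a multiscale Poincaré inequality and Caccioppoli's inequality, and iterates a weighted sum of additivity defects over all smaller scales. It concludes with a two-scale expansion and the regularity estimates above.

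For linear equations, this method is streamlined in [AK]. It remains the basis of recent work such as [AKL], which obtains much better dependence on $\Lambda$ than ours. Gloria and Otto [GO] treat linear equations by a semigroup method. Fischer and Neukamm [FN] obtain optimal rates for nonlinear equations, assuming a spectral gap inequality in place of (P1).

### 1.3 What is new

The new argument consists of Lemma 1 and Proposition 2. The residual of an approximate corrector on a cube splits into three orthogonal parts:

- a gradient part, which one fixed-point step contracts;
- a solenoidal part, which is absorbed into the flux corrector at no cost;
- a harmonic part, which is small by the mean value property and independence.

The harmonic part is small *relative to the residual itself*. A fixed ratio between successive scales therefore suffices, and the algebraic rate follows from a one-term recursion.

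The proof has no dual energy, additivity defect, multiscale Poincaré inequality, Caccioppoli inequality, Meyers estimate or $H^2$ estimate. The correctors and flux correctors extend by zero, so they can be glued without cutoffs. The only facts used without proof are textbook properties of convex functions, harmonic functions, Lipschitz domains and Sobolev spaces.

Several ingredients are borrowed. The fixed-point step is Zarantonello's [Z], familiar in computational homogenization from Moulinec and Suquet [MS]. The orthogonal decomposition goes back to Weyl [W]. Measuring error by a gradient paired with an equilibrated flux is the idea of Prager and Synge [PS]. Lemma 4 adapts Savaré's translation method [S]. The concentration step follows [AS]. To my knowledge, obtaining the rate from one fixed-point step per scale is new.

## 2. Preliminaries

Unless stated otherwise, constants $C$ depend only on $d$ and $\Lambda$. In Sections 4 and 5 they may also depend on $t$ and $U$. We work on the translation-invariant event in (P3), and set $\mathcal X=\infty$ off it.

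**Normalizations.** The theorem is vacuous unless $K_0\le M$. Replace $L$ by $M^{-2}L(Mp,x)$ and $g$ by $g/M$. This preserves (L), (P1) and (P2), and divides both minimizers by $M$. It therefore suffices to prove (1), without the factor $M^2$, when

$$K_0=1,\qquad\langle|Dg|^t\rangle_U\le1 .$$

For $\lambda\ge1$, the rescaling $u\mapsto\lambda^{-1}u(\lambda\,\cdot)$ replaces $(U,\varepsilon)$ by $(U/\lambda,\varepsilon/\lambda)$ and leaves $L$ unchanged. So we may also assume $U\subseteq Q_0$.

**The flux.** Condition (L) says that $L-|p|^2$ and $\Lambda|p|^2-L$ are convex in $p$. Thus $L(\cdot,x)\in C^{1,1}$ and $2I\le D_p^2L\le2\Lambda I$. Set

$$a=\frac{D_pL}{\Lambda+1},\qquad\theta=\frac{\Lambda-1}{\Lambda+1}.$$

Then $D_pa-I$ has operator norm at most $\theta$, so

$$|a(p,x)-a(p',x)-(p-p')|\le\theta|p-p'|. \tag{2}$$

In particular, $a$ is $2$-Lipschitz in $p$, and

$$(a(p,x)-a(p',x))\cdot(p-p')\ge(1-\theta)|p-p'|^2. \tag{3}$$

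Convexity and (P3) bound $a(0,x)$, so $|a(p,x)|\le C(1+|p|)$.

**The orthogonal decomposition.** For a bounded open set $V$, let

$$\operatorname{Sol}(V)=\Big\{\sigma\in L^2(V;\mathbb R^d):\int_V\sigma\cdot Dw=0\ \text{ for all }w\in H^1(V)\Big\}.$$

If $V\subseteq V'$, extension by zero maps $H_0^1(V)$ into $H_0^1(V')$ and $\operatorname{Sol}(V)$ into $\operatorname{Sol}(V')$.

On a cube $Q$, the spaces of gradients $DH^1_0(Q)\subseteq DH^1(Q)$ are closed by Poincaré's inequality. The orthogonal complement of the first in the second is the space $\operatorname{Harm}(Q)$ of gradients of harmonic $H^1$ functions. Hence

$$L^2(Q;\mathbb R^d)=DH_0^1(Q)\oplus\operatorname{Sol}(Q)\oplus\operatorname{Harm}(Q). \tag{4}$$

**Random fields.** A random element $f$ of $L^2(Q)$, scalar or vector valued, is called *local* if it is $\mathcal F(Q)$-measurable. We write

$$\|f\|_*=\big(\mathbb E\langle|f|^2\rangle_Q\big)^{1/2},$$

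where $Q$ is always the cube on which $f$ is defined.

If $\xi$ is a local vector field, so is $a(\xi(\cdot),\cdot)$. For constant $\xi$, this follows by taking difference quotients of the generators of $\mathcal F(Q)$. The general case follows by approximation with simple functions, since $a$ is Lipschitz in $p$. All infima below can be restricted to countable dense sets, so they are measurable too.

## 3. The contraction

Let $r\ge1$ be an integer and $N\ge3$ an odd integer. Put $\square=rQ_0$ and $Q=NrQ_0$. The cube $Q$ is tiled by the $N^d$ *cells* $z+\square$, with $z\in r\mathbb Z^d\cap Q$. The *tiling* of a local field $f$ on $\square$ is the local field on $Q$ defined by

$$\tilde f(z+x;L)=f(x;T_zL),\qquad x\in\square .$$

Its restriction to $z+\square$ is $\mathcal F(z+\square)$-measurable. By (P2), this restriction has the law of $f$ up to translation. In particular, $\|\tilde f\|_*=\|f\|_*$.

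**Lemma 1 (the harmonic part is small).** *Let $f$ be a local vector field on $\square$ with $\|f\|_*<\infty$ and $\mathbb E\langle f\rangle_\square=0$. Let $h$ be the orthogonal projection of $\tilde f$ onto $\operatorname{Harm}(Q)$. Then*

$$\|h\|_*\le C_dN^{-1/3}\|f\|_*,$$

*where $C_d\ge1$ depends only on $d$.*

*Proof.* Constants in this proof depend only on $d$. Let $\ell=N^{1/3}$, and call a cell *inner* if its distance to $\partial Q$ exceeds $\ell r$. Write $\tilde f=f_1+f_2$, where $f_1$ equals $\tilde f$ on the inner cells and vanishes elsewhere. The other cells make up a fraction at most $C\ell/N$ of all cells, so

$$\|f_2\|_*\le C(\ell/N)^{1/2}\|f\|_*=CN^{-1/3}\|f\|_* .$$

Extend all fields by zero outside $Q$, and let $A$ be the symmetric operator of averaging over balls of radius $\ell r$. The components of $h$ are harmonic in $Q$, so $Ah=h$ on the inner cells. Therefore

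$$\int_Q|h|^2=\int_Q\tilde f\cdot h=\int_Q(f_1\cdot Ah+f_2\cdot h)=\int_Q(Af_1+f_2)\cdot h .$$

This gives $\|h\|_*\le\|Af_1\|_*+\|f_2\|_*$, with all norms taken on $Q$.

Fix $x\in Q$ and let $B=B(x,\ell r)$. Then $|B|\,Af_1(x)=\sum_z\xi_z$, where the sum runs over inner cells and

$$\xi_z=\int_{B\cap(z+\square)}\tilde f,\qquad\mathbb E|\xi_z|^2\le r^{2d}\|f\|_*^2 .$$

At most $C\ell^{d-1}$ cells meet $\partial B$. By the triangle inequality, their contribution has $L^2(\mathbb P)$ norm at most $C\ell^{d-1}r^d\|f\|_*$.

At most $C\ell^d$ cells lie inside $B$, and for these $\mathbb E\xi_z=0$. Cells that do not touch are at distance at least $r\ge1$. By (P1), each of these $\xi_z$ is therefore correlated with at most $3^d$ of them. Their contribution has norm at most $C\ell^{d/2}r^d\|f\|_*$.

Since $d/2\le d-1$, dividing by $|B|$ gives $\mathbb E|Af_1(x)|^2\le C\ell^{-2}\|f\|_*^2$. Averaging over $x\in Q$ gives $\|Af_1\|_*\le CN^{-1/3}\|f\|_*$. ∎

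From now on, $N$ is the smallest power of $3$ with $C_dN^{-1/3}\le1/(\Lambda+1)$. Set

$$Q_n=N^nQ_0,\qquad\kappa=\theta+\frac1{\Lambda+1}=\frac\Lambda{\Lambda+1}<1 .$$

**Proposition 2 (approximate correctors).** *There are a constant $C_0(d,\Lambda)$ and a deterministic map $\bar a:\mathbb R^d\to\mathbb R^d$, with $|\bar a(p)|\le C_0(1+|p|)$, such that the quantity*

$$R(Q,p)=\inf_{\phi\in H^1_0(Q),\ \sigma\in\operatorname{Sol}(Q)}\big\langle|a(p+D\phi,\cdot)-\bar a(p)-\sigma|^2\big\rangle_Q$$

*satisfies, for every cube $Q$, every $p$ and every $n\ge0$,*

$$R(Q,p)\le C_0(1+|p|)^2,\qquad\mathbb E\,R(Q_n,p)\le C_0\kappa^{2n}(1+|p|)^2. \tag{5}$$

*Proof.* Fix $p$. We construct local fields $\phi_n\in H_0^1(Q_n)$ and $\sigma_n\in\operatorname{Sol}(Q_n)$, starting from $\phi_0=0$ and $\sigma_0=0$. Given $\phi_n$ and $\sigma_n$, define the deterministic vector $q_n$ and the *residual* $e_n$ by

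$$a(p+D\phi_n,\cdot)-\sigma_n=q_n+e_n,\qquad\mathbb E\langle e_n\rangle_{Q_n}=0. \tag{6}$$

Thus $|q_0|+\|e_0\|_*\le C(1+|p|)$.

Tiling (6) gives

$$a(p+D\tilde\phi_n,\cdot)-\tilde\sigma_n=q_n+\tilde e_n\quad\text{on }Q_{n+1},$$

with $\tilde\phi_n\in H^1_0(Q_{n+1})$ and $\tilde\sigma_n\in\operatorname{Sol}(Q_{n+1})$. Decompose $\tilde e_n=D\psi+\tau+h$ according to (4), and set

$$\phi_{n+1}=\tilde\phi_n-\psi,\qquad\sigma_{n+1}=\tilde\sigma_n+\tau .$$

These fields are local, because the projections in (4) are deterministic bounded operators. Writing $\xi=p+D\tilde\phi_n$, we have

$$\begin{aligned}(q_{n+1}-q_n)+e_{n+1}&=a(\xi-D\psi,\cdot)-a(\xi,\cdot)+\tilde e_n-\tau\\&=\big[a(\xi-D\psi,\cdot)-a(\xi,\cdot)+D\psi\big]+h .\end{aligned}$$

By (2), the bracket is bounded pointwise by $\theta|D\psi|$. By orthogonality, $\|D\psi\|_*\le\|e_n\|_*$. By Lemma 1, $\|h\|_*\le\|e_n\|_*/(\Lambda+1)$. Since $e_{n+1}$ has mean zero, we conclude that

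$$\boxed{\ |q_{n+1}-q_n|^2+\|e_{n+1}\|_*^2\le\kappa^2\,\|e_n\|_*^2 .\ }$$

Hence $q_n$ converges to a limit $\bar a(p)$, and

$$\|e_n\|_*+|q_n-\bar a(p)|\le C\kappa^n(1+|p|).$$

Taking $n=0$ bounds $\bar a(p)$. The two bounds in (5) follow by testing with $(0,0)$ and $(\phi_n,\sigma_n)$, respectively. ∎

**Lemma 3 (identification of the limit).** *$\bar L$ satisfies (L), and $D\bar L=(\Lambda+1)\bar a$. In particular, $\bar a$ is $2$-Lipschitz.*

*Proof.* For $\phi\in H^1_0(Q)$ we have $\langle D\phi\rangle_Q=0$. So for any constant $\lambda$,

$$\nu(Q,p)-\lambda|p|^2=\inf_{\phi\in H^1_0(Q)}\big\langle L(p+D\phi,\cdot)-\lambda|p+D\phi|^2+\lambda|D\phi|^2\big\rangle_Q .$$

For $\lambda=1$, the expression being minimized is jointly convex in $(p,\phi)$, so the infimum is convex in $p$. For $\lambda=\Lambda$, it is concave in $p$, and so is the infimum. Both properties pass to $\bar L$, which therefore satisfies (L).

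Now take $p,p'\in\mathbb R^d$, $\phi,\phi'\in H_0^1(Q)$ and $\sigma\in\operatorname{Sol}(Q)$. Put

$$e=a(p+D\phi,\cdot)-\bar a(p)-\sigma,\qquad\xi=p'-p+D\phi'-D\phi .$$

Uniform convexity gives, pointwise,

$$L(p'+D\phi',\cdot)\ge L(p+D\phi,\cdot)+(\Lambda+1)(\bar a(p)+\sigma+e)\cdot\xi+|\xi|^2 .$$

The field $\xi$ is a gradient with mean $p'-p$, so $\langle\sigma\cdot\xi\rangle_Q=0$. Also $(\Lambda+1)e\cdot\xi+|\xi|^2\ge-C|e|^2$. Average over $Q$, bound the first term on the right below by $\nu(Q,p)$, and optimize over $\phi,\phi',\sigma$. This gives

$$\nu(Q,p')\ge\nu(Q,p)+(\Lambda+1)\bar a(p)\cdot(p'-p)-CR(Q,p).$$

Take $Q=Q_n$, take expectations, and let $n\to\infty$. By (5), $(\Lambda+1)\bar a(p)$ is a subgradient at $p$ of the differentiable convex function $\bar L$. ∎

## 4. The Dirichlet problem

This section is deterministic. Put $\gamma=1-2/t$. Comparing energies with that of $g$ gives

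$$\|Du^\varepsilon\|_{L^2(U)}+\|D\bar u\|_{L^2(U)}\le C. \tag{7}$$

Since $U$ is Lipschitz, the $\delta$-neighbourhood of $\partial U$ has measure $O(\delta)$ for bounded $\delta$.

We first approximate $D\bar u$ by a Lipschitz field, with an exponent that does not depend on $U$.

**Lemma 4.** *For every $k\ge1$ there is a $k$-Lipschitz field $G:\mathbb R^d\to\mathbb R^d$ with $|G|\le k$ and*

$$\int_U|D\bar u-G|^2\le Ck^{-\gamma/d}.$$

*Proof.* Subtracting an affine function from $\bar L$ does not change $\bar u$. In this proof we may therefore assume

$$|p|^2\le\bar L(p)\le\Lambda|p|^2,\qquad|D\bar L(p)|\le2\Lambda|p|.$$

Extend $g$ to $\mathbb R^d$ with $\|Dg\|_{L^2(\mathbb R^d)}+\|Dg\|_{L^t(\mathbb R^d)}\le C$, and set $\bar u=g$ outside $U$.

*Step 1: an outward vector field.* There are $W\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and $\delta_0\in(0,1]$, depending only on $U$, such that

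$$x+\delta W(x)+y\notin U\qquad\text{for }x\in\partial U,\ 0<\delta\le\delta_0,\ |y|\le3\delta. \tag{8}$$

To see this, cover $\partial U$ by finitely many open patches, in each of which $U$ lies below a Lipschitz graph with vertical unit vector $\omega_i$. For some $c>0$, a displacement $\lambda\omega_i+y$ with $|y|\le c\lambda$, made within the $i$-th patch, takes points outside $U$ to points outside $U$. Let $(\chi_i)$ be a smooth partition of unity on $\partial U$, compactly supported in the patches, and put $W=(3/c)\sum_i\chi_i\omega_i$. For small $\delta$, (8) follows by performing the displacements $\chi_i(x)(3\delta\omega_i/c+y)$ one after another.

Decrease $\delta_0$ so that also $\delta_0\|DW\|_\infty\le\frac12$.

*Step 2: a competitor.* Fix $\delta\le\delta_0$ and $|y|\le\delta$. Define

$$\Phi(x)=x+\delta W(x)+y,\qquad\xi=(D\bar u)\circ\Phi,\qquad S=\{x\in U:\operatorname{dist}(x,\partial U)<\delta\}.$$

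The map $\Phi$ is a diffeomorphism of $\mathbb R^d$ with $|\Phi(x)-x|+|D\Phi(x)-I|\le C\delta$. Integrating $Dg$ along the segments from $x$ to $\Phi(x)$ gives $\|g\circ\Phi-g\|_{L^t}\le C\delta$. Applying (8) at a nearest boundary point shows that $\Phi(S)\cap U=\emptyset$.

Let $\chi=\min\{1,\operatorname{dist}(\cdot,\partial U)/\delta\}$ and

$$v=g+\chi\,(\bar u\circ\Phi-g)\in g+H_0^1(U).$$

On $S$ we have $\bar u\circ\Phi=g\circ\Phi$ and $|D\chi|\le1/\delta$. So $Dv$ and $\xi$ are bounded by $C$ in $L^t(S)$, and Hölder's inequality gives

$$\int_S\big(|Dv|^2+|\xi|^2\big)\le C\delta^\gamma. \tag{9}$$

On $U\setminus S$ we have $v=\bar u\circ\Phi$. So, almost everywhere there,

$$|Dv-\xi|\le C\delta|\xi|,\qquad\bar L(Dv)\le(1+C\delta)\bar L(\xi). \tag{10}$$

By (9), (10) and a change of variables,

$$\int_U\bar L(Dv)\le(1+C\delta)\int_{\Phi(U)}\bar L(D\bar u)+C\delta^\gamma\le\int_U\bar L(D\bar u)+C\delta^\gamma .$$

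The last step uses (7), and Hölder's inequality on $\Phi(U)\setminus U$. That set has measure at most $C\delta$, and $\bar u=g$ on it.

Since $\bar u$ has no more energy than $(v+\bar u)/2$, condition (L) yields $\int_U|Dv-D\bar u|^2\le C\delta^\gamma$. Together with (9) and (10), this gives

$$\int_U\big|D\bar u(x+\delta W(x)+y)-D\bar u(x)\big|^2dx\le C\delta^\gamma\qquad\text{for all }|y|\le\delta. \tag{11}$$

*Step 3: averaging over $y$.* Let $\rho_\delta$ be a standard mollifier supported in $B(0,\delta)$, and put

$$G(x)=(\rho_\delta*D\bar u)(x+\delta W(x)).$$

By (11) and Jensen's inequality, $\int_U|G-D\bar u|^2\le C\delta^\gamma$. By Cauchy–Schwarz,

$$|G|+|DG|\le C_1\delta^{-d/2-1}\le C_1\delta^{-d},$$

with $C_1=C_1(d,\Lambda,t,U)$. Choose $\delta=(C_1/k)^{1/d}$. If this exceeds $\delta_0$, then $k\le C$, and $G=0$ works by (7). ∎

We now glue approximate correctors whose slopes lie in the finite set

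$$\Gamma(k)=\{p\in k^{-1}\mathbb Z^d:|p|\le k\},\qquad\#\Gamma(k)\le3^dk^{2d}.$$

**Lemma 5.** *Let $k\ge1$ and $n\ge0$, and suppose $\eta:=\varepsilon N^n\le1$. Then*

$$\int_U|u^\varepsilon-\bar u|^2\le C\Big(k^{-\gamma/d}+k^2\eta+\eta^d\sum_z\max_{p\in\Gamma(k)}R(z+Q_n,p)\Big), \tag{12}$$

*where the sum runs over those $z\in N^n\mathbb Z^d$ for which $V_z:=\varepsilon(z+Q_n)\subseteq U$.*

*Proof.* Take $G$ from Lemma 4. Round the coordinates of $G(\varepsilon z)$ toward zero to obtain $p_z\in\Gamma(k)$. Then $|G-p_z|\le C(k\eta+k^{-1})$ on $V_z$.

Choose $\phi_z\in H^1_0(z+Q_n)$ and $\sigma_z\in\operatorname{Sol}(z+Q_n)$ such that $e_z=a(p_z+D\phi_z,\cdot)-\bar a(p_z)-\sigma_z$ satisfies

$$\langle|e_z|^2\rangle_{z+Q_n}\le R(z+Q_n,p_z)+k^{-1}.$$

Set $\phi(x)=\varepsilon\phi_z(x/\varepsilon)$ and $\sigma(x)=\sigma_z(x/\varepsilon)$ on each $V_z$, and set both to zero elsewhere. Then $\phi\in H_0^1(U)$ and $\sigma\in\operatorname{Sol}(U)$. Consider

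$$F=a(D\bar u+D\phi,\cdot/\varepsilon)-\bar a(D\bar u)-\sigma .$$

Since $a$ and $\bar a$ are $2$-Lipschitz, on $V_z$ we have

$$|F|\le|e_z(\cdot/\varepsilon)|+4|D\bar u-G|+C(k\eta+k^{-1}).$$

Up to a null set, the rest of $U$ lies within $\sqrt d\,\eta$ of $\partial U$, so it has measure at most $C\eta$. There we have

$$|F|\le C(1+|D\bar u|)\le C(k+|D\bar u-G|).$$

By Lemma 4, $\int_U|F|^2$ is therefore bounded by the right side of (12).

Let $\zeta=\bar u+\phi-u^\varepsilon\in H^1_0(U)$. The field $\sigma$ is orthogonal to $D\zeta$. So are $a(Du^\varepsilon,\cdot/\varepsilon)$ and $\bar a(D\bar u)$, by the Euler–Lagrange equations and Lemma 3. Hence (3) gives

$$(1-\theta)\int_U|D\zeta|^2\le\int_U\big(a(D\bar u+D\phi,\cdot/\varepsilon)-a(Du^\varepsilon,\cdot/\varepsilon)\big)\cdot D\zeta=\int_UF\cdot D\zeta .$$

Thus $\|D\zeta\|\le C\|F\|$, with norms in $L^2(U)$. By (7), also $\|D\phi\|\le\|D\zeta\|+C$. Poincaré's inequality, on $U$ for $\zeta$ and on each $V_z$ for $\phi$, now gives

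$$\|u^\varepsilon-\bar u\|\le\|\zeta\|+\|\phi\|\le C\|D\zeta\|+C\eta\|D\phi\|\le C\|F\|+C\eta .$$

Squaring proves (12). ∎

## 5. Proof of the theorem

Define $\beta>0$ by $\kappa^2=N^{-(2d+3)\beta}$. Since $\kappa=\Lambda/(\Lambda+1)$ and $3\le N\le3C_d^3(\Lambda+1)^3$, we have

$$\frac{c(d)}{\Lambda\log(2\Lambda)}\le\beta\le\frac12. \tag{13}$$

**The random variable $\mathcal X$.** For $n\ge0$ and $z\in N^n\mathbb Z^d$, put

$$k_n=N^{\beta n},\qquad Y_{n,z}=\frac1{4C_0k_n^2}\,\max_{p\in\Gamma(k_n)}R(z+Q_n,p).$$

This variable is $\mathcal F(z+Q_n)$-measurable, and $0\le Y_{n,z}\le1$ by (5). Bounding the maximum by the sum, and using (5) and (P2), we get

$$\mathbb EY_{n,z}\le3^dk_n^{2d}\kappa^{2n}=3^dk_n^{-3}. \tag{14}$$

Since $\exp y\le1+2y$ on $[0,1]$, we have $\mathbb E\exp(Y_{n,z}-2\mathbb EY_{n,z})\le1$. For $m>n$, let

$$\Sigma_{m,n}=2^{-d}\sum_{z\in N^n\mathbb Z^d\cap Q_m}(Y_{n,z}-2\mathbb EY_{n,z}).$$

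Split the indices into $2^d$ classes according to the parities of the coordinates of $z/N^n$. Cubes in the same class are at distance at least $1$ from each other, so the corresponding terms are independent by (P1). The exponential of the sum over one class therefore has expectation at most $1$. By convexity of the exponential, $\mathbb E\exp\Sigma_{m,n}\le1$.

Define

$$\mathcal X=\sup_{0\le n<m}(\Sigma_{m,n}-m)_+ .$$

This does not depend on $U,t,s,\varepsilon$ or $g$, and

$$\mathbb E\exp\mathcal X\le1+\sum_{m\ge1}m\exp(-m)<2 .$$

By (14), for all $0\le n<m$,

$$\sum_{z\in N^n\mathbb Z^d\cap Q_m}Y_{n,z}\le2^d(\mathcal X+m)+2\cdot3^dk_n^{-3}N^{d(m-n)}. \tag{15}$$

**Choice of scales.** Given $\varepsilon$ and $s$, let $b=(d-s)/(3d)\in(0,\frac13)$. Choose $m$ and $r=N^n$ such that

$$N^{m-1}\le\varepsilon^{-1}<N^m,\qquad r\le\varepsilon^{-b}<Nr .$$

Then $0\le n<m$, $\varepsilon r\le1$ and $U/\varepsilon\subseteq Q_m$. Apply Lemma 5 with $k=k_n=r^\beta$, and insert (15). Using $k^2\le r$ and $\varepsilon N^m\le N$, we obtain

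$$\int_U|u^\varepsilon-\bar u|^2\le C\Big(r^{-\beta\gamma/d}+\varepsilon r^2+\varepsilon^dr^{d+1}(\mathcal X+m)\Big).$$

Since $d\ge2$, $b<\frac13$ and $m\le1+\log(1/\varepsilon)$, the terms satisfy

$$r^{-\beta\gamma/d}\le C\varepsilon^{b\beta\gamma/d},\qquad\varepsilon r^2\le\varepsilon^{1/3}\le\varepsilon^b,$$

$$\varepsilon^dr^{d+1}\le\varepsilon^{s+(2d-1)b}\le\varepsilon^{s+b},\qquad m\,\varepsilon^dr^{d+1}\le m\varepsilon\le C\varepsilon^{1/3}\le C\varepsilon^b .$$

As $\beta\gamma/d\le1$, it follows that

$$\int_U|u^\varepsilon-\bar u|^2\le C(1+\mathcal X\varepsilon^s)\,\varepsilon^{b\beta\gamma/d}.$$

This is (1) for any $\alpha\le\beta\gamma/(3d^2)$. By (13), that includes the stated value of $\alpha$. ∎

## References

[AK] S. Armstrong and T. Kuusi, *Elliptic homogenization from qualitative to quantitative*, arXiv:2210.06488.

[AKL] S. Armstrong, T. Kuusi and A. Loher, *Homogenization at a polynomial scale in high contrast*, arXiv:2609.27647.

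[AKM] S. Armstrong, T. Kuusi and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Grundlehren der mathematischen Wissenschaften 352, Springer, 2019; arXiv:1705.05300.

[AM] S. Armstrong and J.-C. Mourrat, *Lipschitz regularity for elliptic equations with random coefficients*, Arch. Ration. Mech. Anal. 219 (2016); arXiv:1411.3668.

[AS] S. Armstrong and C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016); arXiv:1406.0996.

[DM] G. Dal Maso and L. Modica, *Nonlinear stochastic homogenization and ergodic theory*, J. Reine Angew. Math. 368 (1986).

[FN] J. Fischer and S. Neukamm, *Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems*, Arch. Ration. Mech. Anal. 242 (2021); arXiv:1908.02273.

[GO] A. Gloria and F. Otto, *The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations*, arXiv:1510.08290.

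[MS] H. Moulinec and P. Suquet, *A numerical method for computing the overall response of nonlinear composites with complex microstructure*, Comput. Methods Appl. Mech. Engrg. 157 (1998).

[PS] W. Prager and J. L. Synge, *Approximations in elasticity based on the concept of function space*, Quart. Appl. Math. 5 (1947).

[S] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).

[W] H. Weyl, *The method of orthogonal projection in potential theory*, Duke Math. J. 7 (1940).

[Z] E. H. Zarantonello, *Solving functional equations by contractive averaging*, Technical Report 160, Mathematics Research Center, University of Wisconsin, 1960.
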